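\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title{Extending Computable Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Harrison-Trainor's theorem that a computable valuation on an algebraic field extends computably to every computable algebraic extension if and only if its Hensel irreducibility set is computable. We show that the possible traces of an extended valuation ring on a finite set can be read off from one irreducible factor of an explicit polynomial. This proves that the condition is sufficient for every computable valued field, algebraic or not. For necessity we use a shortened form of the original diagonalization.
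\end{abstract}

\maketitle

\section{Introduction}

A recurring question in computable algebra is whether structure on a field can be carried effectively to a larger field. Rabin \cite{Rabin} showed that every computable field has a computable algebraic closure. Harrison-Trainor, Melnikov, and Miller \cite{HTMM} studied when embeddings and automorphisms extend computably to that closure. For valuations, the question was taken up by Smith \cite{Smith} and settled for algebraic fields by Harrison-Trainor \cite{HT}. This article gives a simpler proof of Harrison-Trainor's theorem.

A \textit{computable valued field} is a computable field $K$ with a computable valuation $v \colon K \to \Gamma \cup \{\infty\}$, whose value group $\Gamma$ is a computable ordered abelian group. We call $K$ \textit{algebraic} if it is algebraic over its prime field. The theorem concerns the polynomials which appear in one form of Hensel's lemma.

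\begin{definition}
A \textit{Hensel polynomial} over $(K,v)$ is a polynomial
\[ x^n + c_1 x^{n-1} + \cdots + c_n \in K[x], \qquad n \geq 1, \]
with $v(c_1) = 0$ and $v(c_j) > 0$ for $2 \leq j \leq n$. The \textit{Hensel irreducibility set} $H_K$ consists of the Hensel polynomials which are irreducible over $K$.
\end{definition}

\subsection{The Extension Theorem}

Smith showed that a computable valuation extends computably to some computable algebraic closure, but not always to one which is given in advance. He also showed that this difficulty does not arise for Henselian fields. For algebraic fields, the exact condition is the following.

\begin{theorem}[Harrison-Trainor {\cite[Theorem 1.2]{HT}}]\label{thm:main}
For a computable algebraic valued field $(K,v)$, these two conditions are equivalent:
\begin{enumerate}
	\item whenever $\iota \colon K \to L$ is a computable embedding into a computable field $L$ algebraic over $\iota(K)$, some computable valuation $w$ on $L$ satisfies $w \circ \iota = v$;
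	\item $H_K$ is computable.
\end{enumerate}
\end{theorem}

\subsection{Comparison with Earlier Work}

The main simplification is in (2)$\Rightarrow$(1). The proof in \cite{HT}, which is the only earlier one we know, climbs a tower of normal number fields. It lists the valuations on each of them, using the decidability of algebraically closed valued fields and the fundamental equality, and separates these valuations by the approximation theorem. It then combines two searches, justified by K\"onig's lemma and the conjugation theorem, to find one which is compatible with $v$.

We replace all of this by one calculation (Lemma \ref{lem:products}). Suppose that a polynomial has $k$ roots of negative value. After scaling, the products of its roots taken $k$ at a time are the roots of a Hensel polynomial. The factor of this polynomial in $H_K$ tells us exactly which sets of $k$ roots can be the negative ones. The only theorem of valuation theory that we quote is that valuations have extensions. The argument does not use that $K$ is algebraic, so it proves (2)$\Rightarrow$(1) for all computable valued fields, of any characteristic and rank.

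The ingredients of the calculation are classical. It begins by locating a vertex of the Newton polygon, and the device of isolating a set of roots by a symmetric function of them is familiar from the theory of Henselian rings; see \cite{Perdry,ALP} for constructive accounts of that theory. Kuhlmann and Lombardi \cite{KL} built the Henselization from roots isolated by their values. Kuhlmann, Lombardi, and Perdry \cite{KLP} combined Newton polygons with Tschirnhaus transformations to compute values in an algebraic closure which is built along with the valuation. Our contribution is to use such a calculation to handle a closure which is fixed beforehand.

For (1)$\Rightarrow$(2), the idea of extracting an algorithm from a failed diagonalization is that of \cite{HT}, which follows \cite{HTMM}. We only simplify the construction. Instead of watching for Hensel polynomials to split and then arranging their factors, it tries each of the finitely many ways to extend the embedding.

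\section{Preliminaries}

\subsection{Splitting algorithms}

A computable field has a \textit{splitting algorithm} if irreducibility of one-variable polynomials over it is decidable. We use two standard theorems.

\begin{theorem}[Kronecker \cite{Kronecker}; see \cite{vdW}]\label{thm:kronecker}
Prime fields have splitting algorithms. From a splitting algorithm for $F$ and the minimal polynomial of an element $a$ which is separable and algebraic over $F$, one can compute a splitting algorithm for $F(a)$.
\end{theorem}

\begin{theorem}[Rabin \cite{Rabin}]\label{thm:rabin}
Every computable field has a computable embedding into a computable algebraically closed field which is algebraic over the image.
\end{theorem}

\subsection{Valued fields}

Let $(K,v)$ be a valued field with valuation ring $\OO_v = \{a : v(a) \geq 0\}$, and let $\Kbar$ be an algebraic closure of $K$. By Chevalley's theorem \cite[Section 3.1]{EP}, $v$ has at least one extension to $\Kbar$. Call a monic polynomial over $K$ \textit{distinguished} if all of its non-leading coefficients have positive value. We always count roots with multiplicity.

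\begin{lemma}\label{lem:roots}
Let $w$ extend $v$ to $\Kbar$, and let $f \in K[x]$ be monic of degree $n \geq 1$.
\begin{enumerate}
	\item[(a)] $f$ is distinguished if and only if all of its roots have positive value.
	\item[(b)] $f$ is a Hensel polynomial if and only if one of its roots has value $0$ and the others have positive value.
	\item[(c)] If $f$ is a Hensel polynomial, then one of its monic irreducible factors over $K$ is in $H_K$ and the others are distinguished.
\end{enumerate}
\end{lemma}
\begin{proof}
If the roots of $f$ are in $\OO_w$, then so are the coefficients. Conversely, if the coefficients are in $\OO_w$ and $w(a) < 0$, then $w(f(a)) = n w(a)$, so $a$ is not a root. Thus for (a) and (b) we may assume that both the roots and the coefficients are in $\OO_w$. Reducing modulo the maximal ideal, we see that the number of roots of positive value is the multiplicity of $0$ as a root of the reduction of $f$. This multiplicity is $n$ exactly when $f$ is distinguished, and $n-1$ exactly when $f$ is a Hensel polynomial. For (c), apply (a) and (b) to the factors.
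\end{proof}

\subsection{Computable valued fields}\label{sec:rings}

To extend a computable valuation $v$ along a computable embedding $\iota \colon K \to L$, it is enough to find a computable valuation ring $V$ of $L$ with $\iota^{-1}(V) = \OO_v$. Indeed, representing each coset by its first element makes $L^\times / V^\times$ a computable group. The quotient map $w$ is then a computable valuation, with $w(a) \leq w(b)$ if and only if $b/a \in V$. As usual, we identify $\Gamma$ with its image under the computable embedding $v(a) \mapsto w(\iota(a))$.

\section{Extending valuations}

We begin with the calculation, which is purely algebraic. Let $(K,v)$ be any valued field, and let
\[ q = x^n + c_1 x^{n-1} + \cdots + c_n = (x - a_1) \cdots (x - a_n) \]
with $c_j \in K$ and $a_i \in \Kbar$. For each extension $w$ of $v$ to $\Kbar$, put
\[ N(w) = \{ i : w(a_i) < 0 \}. \]
We want to know which sets arise in this way. Put $c_0 = 1$, and let $k$ be the least index at which $v(c_0),\ldots,v(c_n)$ attains its minimum; in particular $c_k \neq 0$. With $S$ ranging over subsets of $\{1,\ldots,n\}$, define
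\[ a_S = \prod_{i \in S} a_i, \qquad b_S = \frac{a_S}{c_k}, \qquad f = \prod_{|S| = k} (x - b_S). \]
The coefficients of $f$ are symmetric in $a_1,\ldots,a_n$, so $f \in K[x]$. (If $k = 0$, then $f = x - 1$.)

\begin{lemma}\label{lem:products}
The polynomial $f$ has a factor $g \in H_K$. For any such $g$,
\[ \{ N(w) : w \text{ extends } v \text{ to } \Kbar \} = \{ S : |S| = k \text{ and } g(b_S) = 0 \}. \]
\end{lemma}
\begin{proof}
Let $w$ be any extension, and write $N = N(w)$. For every $S$ we have $w(a_S) \geq w(a_N)$, and the inequality is strict unless $S \supseteq N$. Since $c_j = \pm \sum_{|S| = j} a_S$, we get $v(c_j) \geq w(a_N)$ for all $j$. This is strict for $j < |N|$. For $j = |N|$ it is an equality, because $a_N$ is the only term of least value. Hence $k = |N|$ and $v(c_k) = w(a_N)$. So for every extension $w$ and every $S$ of size $k$,
\begin{equation}\label{eq:values}
w(b_S) = 0 \ \text{ if } S = N(w), \qquad w(b_S) > 0 \ \text{ otherwise.} \tag{$*$}
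\end{equation}
By Lemma \ref{lem:roots}, $f$ is a Hensel polynomial and has a factor $g \in H_K$. By the same lemma, any such $g$ has a root of $w$-value $0$, and by \eqref{eq:values} this root must be $b_{N(w)}$. This proves the inclusion from left to right.

Conversely, suppose that $|S| = k$ and $g(b_S) = 0$. Take any extension $w$. Both $b_S$ and $b_{N(w)}$ are roots of the irreducible polynomial $g$, so some automorphism $\sigma$ of $\Kbar$ over $K$ sends $b_S$ to $b_{N(w)}$. Then $w \circ \sigma$ is an extension of $v$ which gives $b_S$ the value $0$. By \eqref{eq:values}, $S = N(w \circ \sigma)$.
\end{proof}

We can now prove the theorem.

\begin{restated}
For a computable algebraic valued field $(K,v)$, these two conditions are equivalent:
\begin{enumerate}
	\item whenever $\iota \colon K \to L$ is a computable embedding into a computable field $L$ algebraic over $\iota(K)$, some computable valuation $w$ on $L$ satisfies $w \circ \iota = v$;
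	\item $H_K$ is computable.
\end{enumerate}
\end{restated}

\begin{proof}
(2)$\Rightarrow$(1). A computable valuation ring pulls back along a computable embedding, so by Theorem \ref{thm:rabin} we may assume that $L = \Kbar$. We suppress $\iota$ from the notation.

Given a finite set $F \subseteq L$, we can compute the finite collection
\[ T(F) = \{ F \cap \OO_w : w \text{ extends } v \text{ to } L \}. \]
To do so, search for a monic $q \in K[x]$ which vanishes on $F$, find its roots, and form $f$ as above. Then search $H_K$ for a factor $g$ of $f$. Lemma \ref{lem:products} lists the sets $N(w)$, and $F \cap \OO_w = F \setminus \{a_i : i \in N(w)\}$.

Let $F_s$ consist of the first $s$ elements of $L$, and let $V_0 = \varnothing \in T(F_0)$. Given $V_s \in T(F_s)$, let $V_{s+1}$ be the first member of $T(F_{s+1})$ whose intersection with $F_s$ is $V_s$. There is one: if $V_s = F_s \cap \OO_w$, then $F_{s+1} \cap \OO_w$ will do. The set $V = \bigcup_s V_s$ is computable, and on each finite subset of $L$ it agrees with $\OO_w$ for some extension $w$. It follows that $V$ is a subring of $L$, that it contains $a$ or $a^{-1}$ for each $a \neq 0$, and that $V \cap K = \OO_v$, since each instance of these statements involves only finitely many elements. By Section \ref{sec:rings}, $V$ gives a computable extension of $v$.

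\medskip

(1)$\Rightarrow$(2). Let $z_0,z_1,\ldots$ be a computable list of the elements of $K$, and let $K_s$ be the subfield generated by $z_0,\ldots,z_{s-1}$. These fields are perfect. By Theorem \ref{thm:kronecker} and induction on $s$, we can compute a splitting algorithm for $K_s$ and the minimal polynomial $m_s$ of $z_s$ over $K_s$. Let $L$ be a computable algebraic closure of the prime field $K_0$. Let $W_0,W_1,\ldots$ list the c.e.\ subsets of $L$, and let $W_{e,s}$ be the finite part of $W_e$ enumerated by stage $s$.

We build an increasing chain of embeddings $\iota_s \colon K_s \to L$, trying to prevent each $W_e$ from being the set of elements of value $0$ under an extension of $v$. Given $\iota_s$, we can list its finitely many extensions $\jmath \colon K_{s+1} \to L$, as they correspond to the roots of $\iota_s(m_s)$. For each such $\jmath$ and each $c \in L$, we can find the unique monic irreducible $h \in K_{s+1}[x]$ such that $c$ is a root of $\jmath(h)$. Say that $\jmath$ \textit{defeats} $e$ if this $h$ is distinguished for some $c \in W_{e,s}$. This condition is decidable.

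\medskip

\noindent\textit{Construction.}
Let $\iota_0$ be the embedding of the prime field. At stage $s$, look for the least unmarked $e \leq s$ which is defeated by some extension of $\iota_s$ to $K_{s+1}$. If there is one, let $\iota_{s+1}$ be the first extension which defeats it, and mark $e$. Otherwise let $\iota_{s+1}$ be the first extension on the list.

\noindent\textit{End construction.}

\medskip

The embedding $\iota = \bigcup_s \iota_s$ is computable, so (1) gives a computable valuation $w$ on $L$ with $w \circ \iota = v$. Fix $e$ with $W_e = \{c : w(c) = 0\}$. By Lemma \ref{lem:roots}(a), $e$ is never marked. Each index is marked at most once, so we can fix $s_0 \geq e$ such that no index below $e$ becomes marked at any stage $s \geq s_0$. At these stages, no extension of $\iota_s$ to $K_{s+1}$ defeats $e$, as otherwise we would mark $e$.

We can decide whether a given polynomial $p \in K[x]$ is a Hensel polynomial. If it is, then $\iota(p)$ has a root $c \in W_e$ by Lemma \ref{lem:roots}(b). Search for such a $c$ and a stage $t \geq s_0$ with $c \in W_{e,t}$ and $p \in K_t[x]$.

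\begin{claim}
If $p$ is irreducible over $K_t$, then it is irreducible over $K$.
\end{claim}
\begin{proof}
Otherwise there is $s \geq t$ such that $p$ is irreducible over $K_s$ and reducible over $K_{s+1}$. By Lemma \ref{lem:roots}(c) applied to $K_{s+1}$, $p$ has an irreducible distinguished factor $h \in K_{s+1}[x]$. Let $d$ be a root of $h$ in an algebraic closure of $K$. The minimal polynomial of $d$ over $K_s$ is $p$, so $\iota_s$ extends to $K_s(d)$ by $d \mapsto c$. As $L$ is algebraically closed, this embedding extends further to $K_{s+1}(d)$. Let $\jmath$ be its restriction to $K_{s+1}$. Then $c$ is a root of $\jmath(h)$, so $\jmath$ defeats $e$, a contradiction.
\end{proof}

Thus $p \in H_K$ if and only if $p$ is irreducible over $K_t$, and the splitting algorithm for $K_t$ decides this.
\end{proof}

\end{document}
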